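\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\ee}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cush}{\mathfrak S_{\ell+1/2}}
\newcommand{\dd}{\,\mathrm d}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign changes at squarefree integers in short intervals]{Sign changes of Fourier coefficients of half-integral weight at squarefree integers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restrict the real Fourier coefficients of a half-integral weight cusp form on $\Gamma_0(4)$ to the squarefree integers of an arithmetic progression. We prove that, unless they all vanish, they change sign in every interval $(x,x+x^{58/97+\vep}]$ with $x$ large, and we bound from below the number of sign changes in longer intervals. The exponent is smaller than the Rankin--Selberg exponent $3/5$.
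\end{abstract}

\subjclass[2020]{11F30, 11F37}
\keywords{Half-integral weight, sign changes, short intervals, delta method}
\maketitle

\section{Introduction}

At squarefree integers, the size of the Fourier coefficients of a half-integral weight eigenform is governed by central $L$-values. Neither these values nor the Hecke relations determine the signs. It is known that the signs change often, but much less is known about where they change.

Let $\ell\ge2$ and let $\cush$ be the space of cusp forms of weight $\ell+1/2$ on $\Gamma_0(4)$. For $f\in\cush$ write
\begin{equation}\label{four}
f(z)=\sum_{n\ge1}\lambda_f(n)n^{\ell/2-1/4}\ee(nz),\qquad \ee(z)=e^{2\pi iz}.
\end{equation}
Suppose that the $\lambda_f(n)$ are real, and let $\mathcal N\subset\N$. A \emph{sign change along $\mathcal N$} is a pair $i<j$ in $\mathcal N$ such that $\lambda_f(i)\lambda_f(j)<0$ and $\lambda_f$ vanishes on $\mathcal N\cap(i,j)$. Let $\cC_f^{\mathcal N}(x,h)$ count the sign changes with $x<i<j\le x+h$. For integers $a$ and $Q\ge1$, put
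\[
\cA=\{n\in\N: n\equiv a \ (\mathrm{mod}\ Q)\},\qquad \cA^\flat=\{t\in\cA: t\text{ squarefree}\}.
\]

For Hecke eigenforms, Hulse, Kiral, Kuan \& Lim \cite{HKKL} found infinitely many sign changes along the squarefree integers. Lau, Royer \& Wu \cite{LRW} made this quantitative, and Jiang, Lau, L\"u, Royer \& Wu \cite[Theorem 1]{JLLRW} obtained $\gg x^{2/9-\vep}$ sign changes up to $x$. Their argument places a sign change in one of boundedly many dilates of $(x,x+x^{7/9+\vep}]$. Lester \& Radziwi\l\l\ \cite{LR} raised the count to $x^{1-\vep}$, and to $\gg x$ under GRH. The bound $x^{1-\vep}$ was extended to more general forms by J\"a\"asaari, Lester \& Saha \cite{JLS} and by Das \& Sarkar \cite{DS}. These last three papers average over the position of a short interval, so they do not apply to a prescribed one. The weaker question of non-vanishing in short intervals was studied by Min \cite{Min}.

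Our main result holds in every short interval and every progression, and $f$ need not be an eigenform.

\begin{theorem}\label{thm1}
Let $\ell\ge2$ and let $f\in\cush$ have real Fourier coefficients. Suppose that $\lambda_f(t)\ne0$ for at least one $t\in\cA^\flat$. Let $\vep>0$. Then, for $x\ge x_0(f,Q,\vep)$ and $x^{58/97+\vep}\le h\le x$,
\begin{equation}\label{main}
\cC_f^{\cA^\flat}(x,h)\gg_{f,Q,\vep}x^{-\vep}\Big(\frac h{x^{58/97}}+\frac{h^3}{x^2}\Big).
\end{equation}
Moreover, $\lambda_f(t)$ takes each sign for $\gg_{f,Q,\vep}hx^{-1/3-\vep}$ integers $t\in\cA^\flat\cap(x,x+h]$.
\end{theorem}

\begin{remark}
The non-vanishing hypothesis is plainly necessary. It is automatic for a complete Hecke eigenform when $Q$ is odd and $(a,Q)=1$, in particular when $Q=1$; see Remark \ref{auto}. The endpoint $h=x$ of \eqref{main} gives the unconditional bound $x^{1-\vep}$ of \cite{LR}, now in progressions. The count $x^{2/9-\vep}$ of \cite{JLLRW} is attained inside every interval $(x,x+x^{20/27}]$.
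\end{remark}

Without the squarefree condition, \cite[Theorem 2]{JLLRW} gives a sign change along $\cA$ in $(x,x+c_0\sqrt x\,]$. There $f$ is a complete Hecke eigenform, $Q$ is odd, and $a$ and the prime powers dividing $Q$ are restricted. A short argument removes these conditions.

\begin{theorem}\label{thm2}
Let $\ell\ge2$ and let $f\in\cush$ have real Fourier coefficients. Suppose that $\lambda_f(n)\ne0$ for at least one $n\in\cA$. Then there is $c_0=c_0(f,Q)$ such that $\cC_f^{\cA}(x,c_0\sqrt x)\ge1$ for all $x\ge x_0(f,Q)$.
\end{theorem}

We do not reach the exponent $1/2$ along $\cA^\flat$, nor the expected order $h$ in \eqref{main}.

\section{Methodologies}

Put $\vartheta=58/97$. If $\lambda_f$ has no sign change along $\cA^\flat$ in $(x,x+h]$, then for any $W\ge0$ supported in $(0,1)$,
\[
\sum_{t\in\cA^\flat}\lambda_f(t)^2W\Big(\frac{t-x}h\Big)\ll x^{1/6+\vep}\Big|\sum_{t\in\cA^\flat}\lambda_f(t)W\Big(\frac{t-x}h\Big)\Big|.
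\]
This comparison is the one used in \cite{LRW,JLLRW}. In Section \ref{S6} we show that the right side is $o(h)$ once $h$ exceeds $x^{43/72}$ by a small power of $x$. Note that $43/72<\vartheta$.

The main task is to show that the left side is $\gg h$. The Rankin--Selberg method requires $h\gg x^{3/5}$. For eigenforms of integral weight, Huang \cite{Hu} passed this exponent using the factorization $\zeta(s)L(s,\mathrm{sym}^2f)$, which has no counterpart here. We insert instead an unbalanced form of the delta symbol of Duke, Friedlander \& Iwaniec \cite{DFI} and apply Voronoi summation twice. Passing to the complementary divisor then gives a bilinear form with an explicit algebraic phase.

We treat this form by Cauchy's inequality and Poisson summation, as Huang, Sun \& Zhang \cite{HSZ} do for analytic twists of $\mathrm{GL}_2\times\mathrm{GL}_2$. Bounding the resulting matrix entry by entry does not pass $3/5$. We bound its operator norm, by a matrix version of van der Corput's third derivative test which is proved in the Appendix. This occupies Sections \ref{S4} and \ref{S5}.

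The term $h^3/x^2$ in \eqref{main} comes from the fourth moment, as in \cite{LR}, together with a uniform bound for additive twists. Theorem \ref{thm2} rests on the resonance idea of Heath-Brown \& Tsang \cite{HBT}, as in \cite{JLLRW}. We apply it to the cusp form cut out by the progression, so that no Sali\'e sums occur.

\section{Background}

Implied constants may depend on the forms, on $Q$, on $\vep$ and on finitely many seminorms of the test functions. In upper bounds the value of $\vep$ may change from line to line.

Let $\kappa=\ell+1/2$ and $4\mid N$. Let $S(N)$ be the space of cusp forms of weight $\kappa$ on $\Gamma_1(N)$ with the theta multiplier, and define $\lambda_g(n)$ for $g\in S(N)$ by \eqref{four}. By Rankin \cite{Ra} and Selberg \cite{Se},
\begin{equation}\label{RS}
\sum_{n\le x}|\lambda_g(n)|^2=\|g\|^2x+O(x^{3/5}).
\end{equation}
Here $\|g\|^2=\langle g,g\rangle$, and $\langle\cdot,\cdot\rangle$ is a fixed positive multiple of the Petersson product divided by the covolume. (Any error exponent below $4/5$ would serve our purpose.) Uniformly in $\alpha\in\R$, we also have \cite[Theorem 5.3]{Iw}
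\begin{equation}\label{Wil}
\sum_{n\le x}\lambda_g(n)\ee(n\alpha)\ll x^{1/2}\log 2x\qquad(x\ge1).
\end{equation}

For each pair $(q,d)$ modulo $N$ with $(q,d,N)=1$, fix $\gamma\in\mathrm{SL}_2(\Z)$ whose bottom row $(q',d')$ is congruent to $(q,d)$. Write
\[
g_{q,d}(z)=(q'z+d')^{-\kappa}g(\gamma z)=\sum_{m\ge1}b_{q,d}(m)(m/N)^{(\kappa-1)/2}\ee(mz/N).
\]
The period is $N$ because $g/\theta^{2\ell+1}$ is $\Gamma_1(N)$-invariant and every transform of the theta function $\theta$ has period $4$. A different $\gamma$ multiplies $g_{q,d}$ by a constant of modulus $1$. Since $(\Im z)^{\kappa/2}|g_{q,d}(z)|$ is bounded, Parseval's identity gives
\begin{equation}\label{bms}
\sum_{m\le x}|b_{q,d}(m)|^2\ll x.
\end{equation}
Set $\X=\{\pm\sqrt m:m\in\N\}$ and $c=2/\sqrt N$.

\begin{lemma}\label{vor}
Let $g\in S(N)$, $q\ge1$ and $rd\equiv1\pmod q$. There is $\eta$ with $|\eta|=1$ such that, for all $\Phi\in C_c^\infty(0,\infty)$,
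\[
\sum_{n}\frac{\lambda_g(n)}{n^{1/4}}\ee\Big(\frac{rn}q\Big)\Phi(\sqrt n)
=\frac\eta{\sqrt q}\sum_{X\in\X}\frac{b_{q,d}(X^2)}{|X|^{1/2}}\ee\Big(\frac{-dX^2}{Nq}\Big)\int\Phi(u)\Pi_X\Big(\frac q{Xu}\Big)\ee\Big(\frac{cXu}q\Big)\dd u.
\]
The polynomial $\Pi_X$ depends only on $\ell$, $N$ and the sign of $X$, and $\Pi_X(0)\neq0$.
\end{lemma}

\begin{proof}
Up to a factor of modulus $1$, the function $g(r/q+z)$ equals $(qz)^{-\kappa}g_{q,d}(-d/q-1/(q^2z))$. By Mellin inversion this gives the usual Voronoi formula (cf.\ \cite{DI})
\[
\sum_n\lambda_g(n)\ee\Big(\frac{rn}q\Big)\phi(n)=\frac{2\pi\eta}q\sum_mb_{q,d}(m)\ee\Big(\frac{-dm}{Nq}\Big)\int\phi(y)J_{\ell-1/2}\Big(\frac{2\pi c\sqrt{my}}q\Big)\dd y.
\]
Take $\phi(y)=y^{-1/4}\Phi(\sqrt y)$. As the order is half an odd integer, $J_{\ell-1/2}(z)=z^{-1/2}\sum_\pm p_\pm(1/z)e^{\pm iz}$ with polynomials $p_\pm$ not vanishing at $0$.
\end{proof}

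From now on, an \emph{eigenform} is an eigenfunction in $\cush$ of $T(p^2)$ for all odd $p$. Every $f\in\cush$ is a finite sum $f=\sum_if_i$ of eigenforms with distinct systems of eigenvalues. Each system belongs to a newform of weight $2\ell$ and level $1$ or $2$ \cite{Sh,Ni}. Hence two distinct systems differ at infinitely many primes. For an eigenform and odd $p$,
\begin{equation}\label{hecke}
\lambda_f(p^2n)=\omega_p\lambda_f(n)-\Big(\frac{(-1)^\ell n}p\Big)\frac{\lambda_f(n)}{\sqrt p}-\lambda_f(n/p^2),
\end{equation}
where $|\omega_p|\le2$ by Deligne's bound. Solving the recursion gives
\begin{equation}\label{sq}
|\lambda_f(nm^2)|\le\tau(m)^2|\lambda_f(n)|\qquad(m\text{ odd},\ p^2\nmid n\text{ for all }p\mid m).
\end{equation}

\begin{lemma}\label{bounds}
Let $f\in\cush$. Then $\lambda_f(t)\ll t^{1/6+\vep}$ for squarefree $t$, and
\[
\sum_{n\le x,\ 4\nmid n}|\lambda_f(n)|^4\ll x^{1+\vep}.
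\]
\end{lemma}

\begin{proof}
We may take $f$ to be an eigenform, attached to a newform $\mathcal F$. Waldspurger's theorem \cite[Th\'eor\`eme 1]{Wa} gives $|\lambda_f(t)|^2\ll|L(\frac12,\mathcal F\otimes\chi_{(-1)^\ell t})|$. This central value is $\ll t^{1/3+\vep}$ by Conrey \& Iwaniec \cite{CI} and Petrow \& Young \cite[Corollary 1.2]{PY}. The sum of its squares over $t\le x$ is $\ll x^{1+\vep}$, by the approximate functional equation and Heath-Brown's quadratic large sieve \cite{HB}. Finally apply \eqref{sq}.
\end{proof}

Let $4\mid M$ and let $E$ be a union of residue classes modulo $M$. We write $f_E$ for the part of \eqref{four} with $n\in E$. For $(u,M)=1$, we write $u^2E$ for the union of the classes $u^2b$ with $b\in E$.

\begin{lemma}\label{restr}
For $f=\sum_if_i\in\cush$ as above, we have $f_E\in S(4M^2)$ and
\[
\|f_{u^2E}\|=\|f_E\|,\qquad \|f_E\|^2=\sum_i\|(f_i)_E\|^2.
\]
\end{lemma}

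\begin{proof}
Let $\gamma\in\Gamma_0(4M^2)$ have diagonal entries $u,\delta$. For $j\in\Z$, the matrix
\[
\begin{pmatrix}1&j/M\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-\delta^2j/M\\0&1\end{pmatrix}
\]
lies in $\Gamma_0(4M^2)$ and has the same theta multiplier as $\gamma$; cf.\ \cite[Lemma 3.6]{Sh}. So $\gamma$ sends $f(z+j/M)$ to $f(z+\delta^2j/M)$, and hence sends $f_E$ to $f_{u^2E}$. This proves the first two assertions. It also shows that $\langle(f_i)_E,(f_{i'})_E\rangle$ is unchanged under $E\mapsto u^2E$.

By \eqref{RS} and polarization, this inner product is additive in $E$. It therefore suffices to show that it vanishes when $i\ne i'$ and $E$ is stable under all $u^2$. In that case $(f_i)_E$ is a form on $\Gamma_0(4M^2)$. By \eqref{hecke}, it has the same $T(p^2)$-eigenvalue as $f_i$ for $p\nmid M$. These operators are Hermitian, so the orthogonality follows.
\end{proof}

\section{Preparation for the mean square formula}\label{S4}

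Let $\nu\in\N$, $T,R\ge1$ and $Z>0$. Let $V$ be supported in $\frac14\le|\zeta|\le4$, with $V^{(j)}\ll_j1$. For sequences $\alpha,\beta$ on $\X$, with $\beta$ supported in $R\le|X|<2R$, define
\[
\mathcal B=\sum_{X_1^2\equiv X_2^2\ (\mathrm{mod}\ \nu)}\alpha(X_1)\beta(X_2)V\Big(\frac Z{X_1+X_2}\Big)\ee\Big(\frac{TZ}{X_1+X_2}\Big).
\]
Terms with $X_1+X_2=0$ are omitted. Put
\[
P=Z^2/\nu,\qquad P_0=R^2/\nu,\qquad F=TR/Z,\qquad \Delta=1+P_0/F.
\]

\begin{lemma}\label{bil}
Suppose that $P\ge1$ and $\|\alpha\|_2=\|\beta\|_2=1$. There is an absolute constant $C$ such that
\begin{itemize}
\item[(a)] if $Z\le CR$, then $\mathcal B\ll T^{1/2}\Delta$;
\item[(b)] if $Z>CR$, then $\mathcal B\ll(P\Delta)^{1/2}+F^{1/3}P_0^{1/4}+F^{1/6}P_0^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Cauchy's inequality we may fix the signs of $X_1,X_2$ and the common class $r$ of $X_1^2,X_2^2$ modulo $\nu$.

(a) By the second derivative test and integration by parts, the Fourier transform of $X\mapsto V(Z/X)\ee(TZ/X)$ at $\xi$ is $\ll ZT^{-1/2}(1+Z|\xi|/T)^{-2}$. The relevant points $X_1$ are $\ll R$, so they are spaced $\gg\nu/R$ apart. The mean value theorem for exponential polynomials \cite{MV} gives
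\[
\int_I\Big|\sum_{X_1}\alpha(X_1)\ee(\xi X_1)\Big|^2\dd\xi\ll\frac TZ+\frac R\nu
\]
on every interval $I$ of length $T/Z$. The same holds for $\beta$. Fourier inversion now yields $\mathcal B\ll ZT^{-1/2}(T/Z+R/\nu)=T^{1/2}\Delta$.

(b) After a reflection and a conjugation, we may assume that $X_1=\sqrt m$ and $X_2=\sigma\sqrt n$ with $\sigma=\pm1$. Put $y=m/Z^2$, $\xi=\sigma\sqrt n/Z$, $\xi'=\sigma\sqrt{n'}/Z$ and
\[
\phi(y)=\frac1{(\sqrt y+\xi)(\sqrt y+\xi')},\qquad V_1(y)=V\Big(\frac1{\sqrt y+\xi}\Big)\overline{V\Big(\frac1{\sqrt y+\xi'}\Big)}.
\]
Then $|\xi|,|\xi'|\le2/C$, and $V_1$ is supported in $[1/64,25]$ if $C\ge16$. By Cauchy's inequality, $|\mathcal B|^2$ is at most the operator norm of the Hermitian matrix
\[
\mathcal G(n,n')=\sum_{m\equiv r\ (\mathrm{mod}\ \nu)}V_1(y)\,\ee\big(T(\xi'-\xi)\phi(y)\big),
\]
indexed by $n=r+\nu i$ and $n'=r+\nu i'$ in $[R^2,4R^2)$.

The diagonal entries are $\ll P$, so it remains to bound the norm of the part $n>n'$. Conjugating all its entries if necessary, we may take the phase to be $\Lambda\phi(y)$, where
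\[
\Lambda=T(\sqrt n-\sqrt{n'})/Z\asymp F(i-i')/P_0.
\]
Poisson summation turns the entry into
\begin{equation}\label{poi}
P\sum_{j\in\Z}\ee(-jr/\nu)\int V_1(y)\,\ee\big(\Lambda(\phi(y)+\rho y)\big)\dd y,\qquad\rho=jP/\Lambda.
\end{equation}

We have $-\phi'\asymp1$ on the support of $V_1$. So there is an absolute $C_1$ such that $|\phi'+\rho|\gg1+|\rho|$ for $\rho\notin[1/C_1,C_1]$. Let $\psi$ be smooth, equal to $1$ on $[1/C_1,C_1]$ and supported in $J=[1/(2C_1),2C_1]$. Split the terms of \eqref{poi} with the weights $\psi(\rho)$ and $1-\psi(\rho)$. Integration by parts bounds the second part by
\[
P\sum_j(1+\Lambda+|j|P)^{-4}\ll P(1+\Lambda)^{-2}.
\]
Its row and column sums, and hence its norm, are $\ll P\Delta$.

In the first part we have $\Lambda\asymp F_j:=jP\ge1$. Thus $1\le j\ll F/P$ and $i-i'\asymp P_j:=P_0F_j/F$. When $\xi=\xi'=0$ we have $\phi(y)=1/y$. Hence, for large $C$ and $\rho\in J$, the function $\phi(y)+\rho y$ has a single relevant critical point, which is non-degenerate and close to $\rho^{-1/2}$. The critical value has the form
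\[
\Theta=2\sqrt\rho+\xi\,\Theta_1(\rho,\xi,\xi')+\xi'\Theta_2(\rho,\xi,\xi')
\]
with fixed smooth functions $\Theta_1,\Theta_2$. By stationary phase with parameters \cite[\S1.1]{So}, the $j$-th term is
\[
PF_j^{-1/2}\,\ee(-jr/\nu)\,W_j\,\ee(\Lambda\Theta).
\]
Here $W_j$ and its first derivatives in $\rho,\xi,\xi',\log\Lambda$ are bounded. For fixed $n'$, each of $\rho,\xi,\log\Lambda$ is monotone in $n$ and stays in an interval of bounded length. So $W_j$ has bounded variation in $n$.

We next check the third derivative of $\Lambda\Theta$. The leading term $2\Lambda\sqrt\rho$ is a constant multiple of $(\sqrt n-\sqrt{n'})^{1/2}$, and
\[
-\partial_n^2\partial_{n'}(\sqrt n-\sqrt{n'})^{1/2}
=\frac{3(\sqrt n-\sqrt{n'})^{-5/2}}{64n\sqrt{n'}}+\frac{(\sqrt n-\sqrt{n'})^{-3/2}}{32n^{3/2}\sqrt{n'}}
\asymp\frac{(\sqrt n-\sqrt{n'})^{1/2}}{(n-n')^3}.
\]
If $G$ is any of $\Lambda,\rho,\xi,\xi'$, its partial derivatives of order $k$ in $(n,n')$ are $\ll|G|(n-n')^{-k}$. The other two terms of $\Lambda\Theta$ therefore contribute $O(C^{-1}\Lambda(n-n')^{-3})$. For large $C$ it follows that
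\[
|\partial_i^2\partial_{i'}(\Lambda\Theta)|\asymp F_j/P_j^3
\]
throughout the region $\rho\in J$. This region meets each horizontal or vertical line in an interval.

By Lemma \ref{vdc}, the first part has norm
\[
\ll\sum_{1\le j\ll F/P}PF_j^{-1/2}\big(P_j^{1/2}F_j^{1/6}+P_jF_j^{-1/6}\big)\ll F^{2/3}P_0^{1/2}+F^{1/3}P_0.
\]
Adding $P\Delta$ and taking square roots proves (b).
\end{proof}

\section{Mean square formula in short intervals}\label{S5}

\begin{theorem}\label{thm3}
Let $g\in S(N)$ and $0<\vep\le1/50$. For $0<h\le x$,
\[
\sum_{x<n\le x+h}|\lambda_g(n)|^2=\|g\|^2h+O\big(hx^{-\vep}+x^{58/97+\vep}\big).
\]
\end{theorem}

We first modify the coefficients, in order to remove a coprimality condition later. For $(s,N)=1$, the form $g^{(s)}=g_{0,s}$ lies in $S(N)$ and has the same norm as $g$. There are only finitely many such forms. Up to a factor of modulus $1$, we have $(g^{(s)})_{q,d}=g_{sq,sd}$. Define
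\[
c_g(n)=\sum_{s^2\mid n,\ (s,N)=1}|\lambda_{g^{(s)}}(n/s^2)|^2,\qquad C_g=\|g\|^2\sum_{(s,N)=1}s^{-2}.
\]
M\"obius inversion and \eqref{RS} give
\begin{equation}\label{cg}
|\lambda_g(n)|^2=\sum_{s^2\mid n,\ (s,N)=1}\mu(s)c_{g^{(s)}}(n/s^2),\qquad\sum_{n\le x}c_g(n)=C_gx+O(x^{3/5}).
\end{equation}

\begin{proposition}\label{prop}
Let $w$ be a Schwartz function whose Fourier transform $\widehat w$ is supported in $\frac12\le|\xi|\le2$. Let $x^{1/5}\ll T\le x^{39/97}$ and $Y=\sqrt x/T$. Then
\[
\Sigma:=\frac1Y\sum_n\frac{c_g(n)}{\sqrt n}\,w\Big(\frac{\sqrt n-\sqrt x}Y\Big)\ll x^\vep\bigg\{\Big(\frac{T^{97/39}}x\Big)^{3/4}+x^{-1/33}\bigg\}.
\]
\end{proposition}

\begin{proof}
We may assume that $x$ is large. Put
\[
K=T^{11/13},\qquad L=\sqrt{x/K}.
\]
Fix a real $U\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. Inserting $U(\sqrt{n/x})^2$ in $\Sigma$ causes a negligible error, by which we mean $O_A(x^{-A})$ for every $A$.

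\smallskip
\emph{Step 1: the delta symbol.}
Take even smooth functions $\omega_0,\omega_1$, supported in $|y|\le1$ and $1\le|y|\le2$ respectively, with $\omega_0(0)=\int_0^\infty\omega_1=1$. Set
\[
\Omega(y,z)=\omega_1(y)\omega_0(z)-\omega_0(y)\omega_1(z).
\]
Pairing each divisor of $j\neq0$ with its complement shows that
\[
\frac sL\sum_{q\ge1,\ q\mid j}\Omega\Big(\frac{sq}L,\frac{sj}{qL}\Big)=\chi_s1_{j=0},
\]
where
\[
\chi_s=\frac sL\sum_{q\ge1}\omega_1\Big(\frac{sq}L\Big)=1+O\big(\min(1,s^2/L^2)\big).
\]
Detecting the divisibility by additive characters, we get
\begin{equation}\label{delta}
\chi_s1_{n=n'}=\frac sL\sum_{k,q'\ge1}\frac1{kq'}\sum_{\substack{r\bmod q'\\(r,q')=1}}\ee\Big(\frac{r(n-n')}{q'}\Big)\Omega\Big(\frac{skq'}L,\frac{s(n-n')}{kq'L}\Big).
\end{equation}

Open $c_g$ in $\Sigma$. Summing first over $s$, we see that the terms with $S\le s<2S$ have total absolute value
\[
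\ll\frac1{Y\sqrt x}\sum_{n\ll x/S^2}\max_s|\lambda_{g^{(s)}}(n)|^2\Big(1+\frac Y{\sqrt n}\Big)\ll\frac T{S^2}+\frac1S.
\]
So we may insert $\chi_s$ at a cost of $\ll(T/L^2+1/L)\log x\ll x^{-1/5}$. This replaces $\Sigma$ by
\[
\Sigma'=\frac1Y\sum_{(s,N)=1}\frac1s\sum_{n,n'}\frac{\lambda_{g^{(s)}}(n)\overline{\lambda_{g^{(s)}}(n')}}{(nn')^{1/4}}\,w\Big(\frac{s\sqrt n-\sqrt x}Y\Big)U\Big(\frac{s\sqrt n}{\sqrt x}\Big)U\Big(\frac{s\sqrt{n'}}{\sqrt x}\Big)\chi_s1_{n=n'}.
\]

\smallskip
\emph{Step 2: Voronoi summation.}
Insert \eqref{delta}. Apply Lemma \ref{vor} in $n$ and its conjugate in $n'$; the factors $\eta$ cancel. Average over the $N$ classes $d'$ modulo $Nq'$ with $rd'\equiv1\pmod{q'}$, and put $(q,d)=(sq',sd')$. Every pair with $q\ge1$, $d$ modulo $Nq$ and $(q,d,N)=1$ arises exactly once, with $s=\gcd(q,d)$. After rescaling both integration variables by $s$, we obtain
\begin{equation}\label{dual}
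\Sigma'=\frac1{NLY}\sum_{kq\le2L}\frac1{kq^2}\sum_{\substack{d\bmod Nq\\(q,d,N)=1}}\ \sum_{X_1,X_2\in\X}\frac{b_{q,d}(X_1^2)\overline{b_{q,d}(X_2^2)}}{|X_1X_2|^{1/2}}\,\ee\Big(\frac{d(X_2^2-X_1^2)}{Nq}\Big)\mathcal I,
\end{equation}
where
\begin{multline*}
\mathcal I=\iint w\Big(\frac{u-\sqrt x}Y\Big)U\Big(\frac u{\sqrt x}\Big)U\Big(\frac v{\sqrt x}\Big)\Omega\Big(\frac{kq}L,\frac{u^2-v^2}{kqL}\Big)\\
\times\Pi_{X_1}\Big(\frac q{X_1u}\Big)\overline{\Pi_{X_2}\Big(\frac q{X_2v}\Big)}\,\ee\Big(\frac{c(X_1u-X_2v)}q\Big)\dd u\dd v.
\end{multline*}
Fix the classes $q\equiv q_0$ and $d\equiv d_0\pmod N$, so that $b=b_{q,d}$ is fixed. The sum over $d$ vanishes unless
\[
X_1^2-X_2^2=q\nu\quad\text{with }\nu\in\Z,
\]
and then it equals $q\,\ee(-d_0\nu/N)$.

\smallskip
\emph{Step 3: the integral.}
Substitute $u=\sqrt x+Yz$ and $v=u-kqt/\sqrt K$, and put
\[
y=kq/L,\qquad\zeta=cY(X_1-X_2)/q.
\]
Expand the two polynomials. Then $\mathcal I$ is a linear combination of $O(1)$ terms
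\[
\frac{Ykq}{\sqrt K}\,(kX_1\sqrt K)^{-j_1}(kX_2\sqrt K)^{-j_2}\,\ee(T\zeta)\iint w(z)A\Big(y,\frac zT,t\Big)\ee\Big(\zeta z+\frac{ckX_2t}{\sqrt K}\Big)\dd z\dd t
\]
with $j_1,j_2\ge0$ and coefficients depending only on the signs of $X_1,X_2$. Here, with $\mu_1=1+\sigma$ and $\mu_2=1+\sigma-yt/K$,
\[
A(y,\sigma,t)=U(\mu_1)U(\mu_2)\,\Omega\big(y,t(\mu_1+\mu_2)\big)(y/\mu_1)^{j_1}(y/\mu_2)^{j_2}.
\]
This function is supported in $[-2,2]^3$, and its derivatives are bounded uniformly in $K$. So its Fourier transform $\widehat A$ decays rapidly, and the double integral equals
\[
\iint\widehat A\Big(\tau_1,\tau_2,-\frac{ckX_2}{\sqrt K}\Big)\ee(\tau_1y)V(\zeta)\dd\tau_1\dd\tau_2,\qquad V(\zeta)=\widehat w\Big(-\zeta-\frac{\tau_2}T\Big).
\]

The support of $\widehat w$ forces $|X_1-X_2|\ll L(1+|\tau_2|)$. By the decay of $\widehat A$, we may therefore restrict to
\begin{equation}\label{R}
|\tau_2|\le T/4,\qquad|X_2|\le x^\vep\sqrt K/k
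\end{equation}
with a negligible error. Now $V$ is supported in $\frac14\le|\zeta|\le4$ and has bounded derivatives. Since $L\sqrt K=\sqrt x$, it suffices to bound, uniformly in $\tau_1,\tau_2$, the sum
\begin{equation}\label{red}
\frac1{\sqrt x}\sum_k\sum_{\substack{1\le q\le2L/k\\q\equiv q_0\ (\mathrm{mod}\ N)}}\ \sum_{\substack{\nu,X_1,X_2\\X_1^2-X_2^2=q\nu}}\alpha_k(X_1)\beta_k(X_2)\,\ee\Big(\frac{\tau_1kq}L-\frac{d_0\nu}N\Big)V(\zeta)\ee(T\zeta).
\end{equation}
Here $|\alpha_k(X)|,|\beta_k(X)|\le|b(X^2)|\,|X|^{-1/2}$, and $\beta_k$ is supported in the range \eqref{R}.

\smallskip
\emph{Step 4: the terms $\nu=0$.}
If $X_1=X_2$, then $V(\zeta)=0$. If $X_1=-X_2$, then $q\ll Y|X_2|$. By \eqref{bms}, these terms contribute
\[
\ll x^{\vep-1/2}YK=x^\vep T^{-2/13}\ll x^{\vep-1/33}.
\]

\smallskip
\emph{Step 5: the terms $\nu\ne0$.}
Now $\zeta=cY\nu/(X_1+X_2)$. Put $Z=cY|\nu|$. Then $Z\asymp|X_1+X_2|$, while $|X_1-X_2|\ll q/Y\ll T/(k\sqrt K)$. As $K\le T$, only those $\nu$ occur for which
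\begin{equation}\label{Z}
Z\ll x^\vep T/(k\sqrt K).
\end{equation}

Fix such a $\nu$, and eliminate $q=(X_1^2-X_2^2)/\nu$ as follows. The factor $\ee(\tau_1kq/L)$, restricted to the finite progression in \eqref{red}, can be written for all $q\in\Z$ as $\int_0^1D(\xi)\ee(\xi q)\dd\xi$ with $\int_0^1|D|\ll\log x$. Moreover $\ee(\xi q)=\ee(\xi X_1^2/\nu)\ee(-\xi X_2^2/\nu)$, which we absorb into $\alpha_k$ and $\beta_k$. Split $|X_2|$ into dyadic ranges $[R,2R)$, and change the signs of $X_1,X_2$ if $\nu<0$.

We arrive at the forms $\mathcal B$ of Lemma \ref{bil} to the modulus $|\nu|$, with
\[
P\asymp YZ,\qquad P_0\asymp YR^2/Z,\qquad\Delta\le1+RZ/T\ll x^\vep.
\]
Also $P=c^2Y^2|\nu|\ge1$. Only $|X_1|\ll Z+R$ occurs, so \eqref{bms} gives $\|\alpha_k\|_2^2\ll Z+R$ and $\|\beta_k\|_2^2\ll R$. A dyadic range of $Z$ contains $O(Z/Y)$ values of $\nu$.

In case (a), a pair of dyadic ranges contributes $\ll x^{\vep-1/2}Y^{-1}R^2T^{1/2}$ to \eqref{red}. By \eqref{R}, the total over $k,R,Z$ is
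\[
\ll x^{\vep-1}KT^{3/2}\le x^{\vep-11/194}.
\]
In case (b), a pair of dyadic ranges contributes
\[
\ll x^{\vep-1/2}\big(Y^{-1/2}Z^2R^{1/2}+T^{1/3}Y^{-3/4}Z^{11/12}R^{4/3}+T^{1/6}Y^{-1/2}Z^{5/6}R^{5/3}\big).
\]
By \eqref{R} and \eqref{Z}, the sum over $k$ converges, and the total is
\[
\ll x^\vep\big(x^{-3/4}T^{5/2}K^{-3/4}+x^{-7/8}T^2K^{5/24}+x^{-3/4}T^{3/2}K^{5/12}\big).
\]
With $\Upsilon=T^{97/39}/x\le1$, the three terms are $\Upsilon^{3/4}$, $\Upsilon^{7/8}$ and $\Upsilon^{3/4}T^{-1/78}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $x$ be large and put $Y=x^{\vartheta-1/2+\vep}$. Fix an even Schwartz function $\varphi\ge0$ with $\varphi(0)>0$, $\int\varphi=1$ and $\widehat\varphi$ supported in $[-1,1]$. We claim that
\begin{equation}\label{M}
\mathcal M(u):=\frac1Y\sum_n\frac{c_g(n)}{\sqrt n}\,\varphi\Big(\frac{\sqrt n-u}Y\Big)=2C_g+O(x^{-\vep})\qquad(\tfrac12\sqrt x\le u\le2\sqrt x).
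\end{equation}

Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Choose $I$ with $2^IY\asymp x^{3/10}$. Define
\[
\widehat w_i(\xi)=\widehat\varphi(\xi/2^i)\big(\chi(\xi)-\chi(2\xi)\big)\quad(0\le i<I),\qquad\widehat w_I(\xi)=\widehat\varphi(\xi/2^I)\chi(\xi).
\]
The $w_i$ lie in a bounded set of Schwartz functions, and $\varphi(z)=\sum_{i\le I}2^{-i}w_i(z/2^i)$. Since $\int w_I=1$, partial summation and \eqref{cg} show that $w_I$ contributes $2C_g+O(x^{-1/5})$. For $i<I$, apply Proposition \ref{prop} at the point $u^2$, with $T=u/(2^iY)\ll x^{39/97-\vep}$ and with $\vep/10$ in place of $\vep$. These terms contribute $O(x^{-\vep})$ in all, which proves \eqref{M}.

By positivity, \eqref{M} also gives $\sum_{|\sqrt n-u|\le Y}c_g(n)\ll Y\sqrt x$. Now integrate $u\mathcal M(u)$ over $[\sqrt x,\sqrt{x+h}]$. The resulting weight of $c_g(n)$ is $1_{(x,x+h]}(n)+O_A((1+\delta_n/Y)^{-A})$, where $\delta_n$ is the distance from $\sqrt n$ to the nearer endpoint. Hence
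\[
\sum_{x<n\le x+h}c_g(n)=C_gh+O(hx^{-\vep}+x^{\vartheta+\vep}).
\]
This is trivially true for bounded $x$ as well. Apply it to $g^{(s)}$ on $(x/s^2,(x+h)/s^2]$, and use the first formula in \eqref{cg}. The error terms are summable over $s$ because $2\vartheta>1$.
\end{proof}

\section{Preparation for the proof of Theorem \ref{thm1}}\label{S6}

\begin{lemma}\label{sqfms}
Let $f\in\cush$. There is a constant $D_f(\cA)\ge0$ such that, uniformly for $x^{\vartheta+\vep}\le h\le x$,
\[
\sum_{t\in\cA^\flat\cap(x,x+h]}|\lambda_f(t)|^2=\big(D_f(\cA)+o(1)\big)h\qquad(x\to\infty).
\]
If $\lambda_f(t)\ne0$ for some $t\in\cA^\flat$, then $D_f(\cA)>0$.
\end{lemma}

\begin{proof}
For $B\ge2Q$, let $E_B$ be the set of $n\equiv a\pmod Q$ with $p^2\nmid n$ for all $p\le B$. It is periodic modulo $M=Q\prod_{p\le B}p^2$. By \eqref{RS}, $\|f_{E_B}\|^2$ decreases as $B$ grows. Let $D_f(\cA)$ be its limit.

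By Theorem \ref{thm3}, the sum of $|\lambda_f(n)|^2$ over $E_B\cap(x,x+h]$ is $(\|f_{E_B}\|^2+o(1))h$. A non-squarefree $n\in E_B$ equals $tm^2$, with $t$ squarefree and $m>B$ odd. Apply \eqref{sq} and Theorem \ref{thm3} to each $f_i$. For small $\vep$, such $n$ contribute
\[
\ll\sum_{m>B}\tau(m)^4\Big(\frac h{m^2}+\Big(\frac x{m^2}\Big)^{\vartheta+\vep/2}\Big)\ll hB^{-1/2}+x^{\vartheta+\vep/2},
\]
uniformly in $B$. Letting $x\to\infty$ and then $B\to\infty$ gives the asymptotic formula.

By Lemma \ref{restr}, $D_f(\cA)=\sum_iD_{f_i}(\cA)$. Some $f_i$ has a non-zero coefficient in $\cA^\flat$, so for the positivity we may assume that $f$ is an eigenform. Every positive $n\in E_{2Q}$ can be written as $n'm^2$, where the prime factors of $m$ lie in $(2Q,B]$ and $p^2\nmid n'$ for $p\le B$. Then $n'\in u^2E_B$ for any unit $u$ modulo $M$ with $um\equiv1\pmod Q$. By \eqref{RS}, \eqref{sq} and Lemma \ref{restr},
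\[
0<\|f_{E_{2Q}}\|^2\le\|f_{E_B}\|^2\sum_{m\ge1}\tau(m)^4m^{-2}.
\]
This lower bound for $\|f_{E_B}\|$ does not depend on $B$.
\end{proof}

\begin{remark}\label{auto}
Let $f\ne0$ be a real eigenform which is complete, that is, also an eigenfunction of $T(4)$. Let $Q$ be odd and $(a,Q)=1$. By Bruinier \& Kohnen \cite[Proposition 3.3]{BK}, a non-zero real cusp form of weight $\kappa$ on $\Gamma_0(N)$ has, for each $p\nmid N$, non-zero coefficients at both residues and non-residues modulo $p$. Apply this for each $p\mid Q$ in turn, restricting the form after each step. We obtain $n$ with $\lambda_f(n)\neq0$ and $(\frac np)=(\frac ap)$ for all $p\mid Q$. Its squarefree part $t$ satisfies $\lambda_f(t)\ne0$ and $t\equiv au^2\pmod Q$ for a unit $u$. By Lemma \ref{restr}, replacing $a$ by $au^2$ does not change $D_f(\cA)$. Hence $D_f(\cA)>0$.
\end{remark}

\begin{lemma}\label{lin}
Let $f\in\cush$ and $W\in C_c^\infty(0,1)$. Then
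\begin{align}
\sum_{t\in\cA^\flat,\ t\le x}\lambda_f(t)\ee(t\alpha)&\ll x^{1/2+\vep}&&(\alpha\in\R),\label{lin1}\\
\sum_{t\in\cA^\flat}\lambda_f(t)W\Big(\frac{t-x}h\Big)&\ll x^{5/13+\vep}h^{1/13}&&(x^{4/7}\le h\le x^{2/3}).\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $f$ is an eigenform. Let $E$ be the set of $n\equiv a\pmod Q$ with $p^2\nmid n$ for all $p\mid2Q$. It is periodic modulo $M=4Q^2$. Detect the remaining squarefree condition by $\sum_{d^2\mid n,\,(d,2Q)=1}\mu(d)$. For odd squarefree $d$, \eqref{hecke} gives
\[
\lambda_f(d^2n)=\sum_{d=d_1d_2r}\Big(\prod_{p\mid d_1}\omega_p\Big)\frac{\mu(d_2r)}{\sqrt r}\Big(\frac{(-1)^\ell n}r\Big)\lambda_f(n/d_2^2).
\]
Put $s=dd_2$. For finitely supported $\phi$, we get
\begin{equation}\label{sieve}
\sum_{t\in\cA^\flat}\lambda_f(t)\phi(t)\ll\sum_{(s,2Q)=1}\tau(s)\sum_{r\mid s}\frac{\mu(r)^2}{\sqrt r}|S(s,r)|,
\end{equation}
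where
\[
S(s,r)=\sum_{n:\ s^2n\in E}\lambda_f(n)\Big(\frac nr\Big)\phi(s^2n).
\]
By Lemma \ref{restr}, the condition $s^2n\in E$ cuts out one of finitely many forms $g\in S(N)$, where $N=4M^2$. Also $(\frac nr)$ is a combination of the $\ee(jn/r)$ with $(j,r)=1$, with coefficients of modulus $r^{-1/2}$. For the weight in \eqref{lin1}, the bound \eqref{Wil} therefore gives $S(s,r)\ll r^{1/2}x^{1/2+\vep}/s$. Only $s\le\sqrt x$ occurs, so \eqref{lin1} follows.

Now take $\phi(t)=W((t-x)/h)$ and $D=h^{15/26}x^{-3/26}$.

First suppose that $s\sqrt r\le D$. Then $rs\le D^{4/3}\le\sqrt x$. Apply Lemma \ref{vor} with modulus $r$ and $\Phi(u)=u^{1/2}\phi(s^2u^2)$. This function is supported on an interval of length $\ll Y=h/(s\sqrt x)$ near $u_0=\sqrt x/s\ge r$, and $\Phi^{(j)}\ll u_0^{1/2}Y^{-j}$. As $(r,N)=1$, we may choose the inverse of each numerator in the form $Nd'$. The dual coefficients are then always $b_{r,0}$, and integration by parts gives
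\[
S(s,r)\ll\frac{u_0^{1/2}Y}r\sum_m\frac{|b_{r,0}(m)\rho(m)|}{m^{1/4}}\Big(1+\frac{mY^2}{r^2}\Big)^{-2},\qquad\rho(m)=\sum_{d'\bmod r}\eta_{d'}\ee\Big(\frac{-d'm}r\Big),
\]
with $|\eta_{d'}|\le1$. Orthogonality gives $\sum_{m\le X}|\rho(m)|^2\le r(X+r)$. By \eqref{bms} and Cauchy's inequality,
\[
S(s,r)\ll u_0^{1/2}\big(rY^{-1/2}+(rY)^{1/2}\big)=r\sqrt{x/h}+\sqrt{rh}/s.
\]
For given $r$ there are at most $Dr^{-3/2}$ values of $s$. So these terms contribute $\ll x^\vep(D\sqrt{x/h}+\sqrt h)$ to \eqref{sieve}.

In the remaining terms, $s>D^{2/3}$ and $r^{-1/2}\le\min(1,s/D)$. Consider
\[
\mathcal R(S)=\sum_{S\le s<2S}\ \sum_{x<s^2n\le x+h,\ 4\nmid n}|\lambda_f(n)|.
\]
Each $n\le2x/S^2$ occurs $\ll1+Sh/x$ times. If $S\le\sqrt h$, this multiplicity is bounded and there are $\ll h/S$ terms. H\"older's inequality and Lemma \ref{bounds} then give $\mathcal R(S)\ll x^\vep(h/S)^{3/4}(x/S^2)^{1/4}$. If $S>\sqrt h$, then $\mathcal R(S)\ll(1+Sh/x)x/S^2\ll x/h+\sqrt h$.

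Altogether, \eqref{sieve} is
\[
\ll x^\vep\big(D\sqrt{x/h}+h^{3/4}x^{1/4}D^{-7/6}+x/h+\sqrt h\big).
\]
The first two terms equal $x^{5/13}h^{1/13}$, and the other two are no larger in the stated range.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We may assume that $\vep$ is small. Put $h_0=x^{\vartheta+\vep}$ and let $x\le y\le2x$. Take $W\in C_c^\infty(0,1)$ with $0\le W\le1$ and $W=1$ on $[\frac13,\frac23]$. By Lemmas \ref{sqfms} and \ref{bounds},
\begin{equation}\label{abs}
\sum_{t\in\cA^\flat}|\lambda_f(t)|\,W\Big(\frac{t-y}{h_0}\Big)\gg h_0x^{-1/6-\vep/2}.
\end{equation}
Since $\vartheta>43/72$, we have $\vartheta-\frac16>\frac5{13}+\frac\vartheta{13}$. By \eqref{lin2}, the same sum without absolute values is of smaller order than the right side of \eqref{abs}. So the positive terms and the negative terms each satisfy \eqref{abs}.

By Lemma \ref{bounds} again, each sign occurs $\gg h_0x^{-1/3-\vep}$ times in $\cA^\flat\cap(y,y+h_0]$. In particular this interval contains a sign change. As $(x,x+h]$ contains at least $h/(2h_0)$ disjoint such intervals, we obtain the first term in \eqref{main} and the last assertion of the theorem.

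It remains to prove that $\cC:=\cC_f^{\cA^\flat}(x,h)\gg h^3x^{-2-\vep}$. We know that $\cC\ge1$. There is a function $\sigma:\Z\to\{0,\pm1\}$, supported in $(x,x+h]$ and with at most $\cC+2$ jumps, such that $\sigma(t)\lambda_f(t)=|\lambda_f(t)|$ on $\cA^\flat\cap(x,x+h]$. Put $\widehat\sigma(\alpha)=\sum_n\sigma(n)\ee(-n\alpha)$. For $k\in\N$,
\[
\int_{-1/2}^{1/2}|1-\ee(k\alpha)|^2|\widehat\sigma(\alpha)|^2\dd\alpha=\sum_n|\sigma(n+k)-\sigma(n)|^2\ll k\,\cC.
\]
On the set $1/(4k)<|\alpha|\le1/(2k)$ we have $|1-\ee(k\alpha)|\ge1$. By Cauchy's inequality, the integral of $|\widehat\sigma|$ over this set is $\ll\cC^{1/2}$. Sum over the powers of two $k\le x$, and use $|\widehat\sigma|\ll x$ for $|\alpha|\le1/x$. This gives $\int|\widehat\sigma|\ll\cC^{1/2}\log x$.

Fourier inversion and \eqref{lin1} now yield
\[
\sum_{t\in\cA^\flat\cap(x,x+h]}|\lambda_f(t)|\ll x^{1/2+\vep}\,\cC^{1/2}.
\]
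Finally, by Lemmas \ref{sqfms} and \ref{bounds} and H\"older's inequality over the same range of $t$,
\[
h^3\ll\Big(\sum_t\lambda_f(t)^2\Big)^3\le\Big(\sum_t|\lambda_f(t)|\Big)^2\sum_t\lambda_f(t)^4\ll x^{2+\vep}\,\cC.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm2}}

By Lemma \ref{restr} and the hypothesis, $g=f_{\cA}$ is a non-zero form in some $S(N)$. Choose $m_0$ with $b_{1,0}(m_0)\ne0$. Take $W\ge0$ in $C_c^\infty(0,1)$ with $\int W=1$. For $1\le Y\le\sqrt x$ and $\xi\in\{0,\sqrt{m_0}\}$, put
\[
S_\xi=\sum_{n\in\cA}\frac{\lambda_f(n)}{n^{1/4}}\,W\Big(\frac{\sqrt n-\sqrt x}Y\Big)\ee(-c\xi\sqrt n).
\]
Apply Lemma \ref{vor} with $q=1$ and $d=0$. For $X\ne\xi$, two integrations by parts bound the integral by $O(Y^{-1}|X-\xi|^{-2})$. By \eqref{bms}, these terms sum to $O(1/Y)$. Hence
\[
S_0\ll Y^{-1},\qquad|S_{\sqrt{m_0}}|=c_1Y\big(1+O(x^{-1/2})\big)+O(Y^{-1}),
\]
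with $c_1=c_1(f,\cA)>0$.

Fix $Y$ large enough. Then $|S_{\sqrt{m_0}}|>|S_0|$ for all large $x$, which is impossible if the non-zero terms of $S_0$ all have one sign. So there is a sign change along $\cA$ in $(x,(\sqrt x+Y)^2]$, and we may take $c_0=3Y$.\qed

\section{Appendix}

The following lemma carries van der Corput's proof of the third derivative test over to operator norms.

\begin{lemma}\label{vdc}
Let $F\ge1$ and $P>0$. Let $\mathcal D$ be a bounded set of real pairs $(i,i')$ with $0<i-i'\ll P$, which meets every horizontal or vertical line in an interval. Let $\Psi$ be real and smooth near $\mathcal D$, with
\[
|\partial_i^2\partial_{i'}\Psi|\asymp F/P^3\quad\text{on }\mathcal D.
\]
Suppose that $W(\cdot,i')$ has supremum and total variation $O(1)$, uniformly in $i'$. Let $G$ be the matrix with entries $W(i,i')\ee(\Psi(i,i'))$ on $\mathcal D\cap\Z^2$ and $0$ elsewhere. Then its operator norm on $\ell^2(\Z)$ satisfies
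\[
\|G\|\ll P^{1/2}F^{1/6}+PF^{-1/6}.
\]
\end{lemma}

\begin{proof}
We may assume that $P\gg1$, since otherwise $G=0$. Put $H=PF^{-1/3}$, and cut $G$ into blocks $G_b$ of $\lceil H\rceil$ consecutive columns. The non-zero entries of any row lie in $O(F^{1/3})$ blocks. By Cauchy's inequality,
\[
\|G\|^2\ll F^{1/3}\max_b\|G_b^*G_b\|.
\]

The diagonal entries of $G_b^*G_b$ are $\ll P$. An entry at distance $k\ge1$ from the diagonal is a sum over an interval of $O(P)$ values of $i$, with a weight of bounded variation. Its phase $\Psi(i,i')-\Psi(i,i'\pm k)$ has second derivative of size $\asymp kF/P^3$ in $i$. By the second derivative test \cite[Theorem 5.9]{Ti}, the entry is $\ll(kF/P)^{1/2}+P^{3/2}(kF)^{-1/2}$.

The norm of a Hermitian matrix is at most its largest absolute row sum. Hence
\[
\|G_b^*G_b\|\ll P+\sum_{1\le k\le H}\Big\{\Big(\frac{kF}P\Big)^{1/2}+\frac{P^{3/2}}{(kF)^{1/2}}\Big\}\ll P+P^2F^{-2/3},
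\]
and the lemma follows.
\end{proof}

\end{document}
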